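\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ii}{\mathrm{i}}

\title{Dimension-free stochastic comparisons of Latin hypercube and simple random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latin hypercube sampling stratifies all $d$ arguments of a function $f$ at once. We compare it with simple random sampling of the same size $n$, assuming no smoothness or monotonicity of $f$ and no relation between $d$ and $n$. For every integrable $f$, the error in estimating the integral is smaller in the convex order than $15$ times the error of simple random sampling. For standardized functions with a common bound the factor drops to $1+O(1/\log n)$, and this order is sharp. The error also satisfies a Berry--Esseen inequality with an absolute constant, which extends Bolthausen's theorem from one random permutation to any number of them. For the supremum, we identify the largest simple random sample that a Latin hypercube always beats in the stochastic order.

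\medskip\noindent
\textit{Keywords:} Berry--Esseen bound; convex loss; convex order; Latin hypercube sampling; stochastic order; stratified sampling
\end{abstract}

\section{Introduction}

A computer experiment often has a great many inputs and can be run only a few times. If $f$ has $d$ arguments and the budget allows $n$ evaluations, then merely halving the range of each argument creates $2^d$ strata, usually far more than $n$. The standard remedy is the Latin hypercube sample of McKay, Beckman and Conover \cite{MBC}. Each argument is stratified separately into $n$ intervals, and the $d$ univariate samples are matched at random. Since little is usually known about $f$, one would like to know how this design compares with simple random sampling for every function, every reasonable loss and every dimension.

For ordinary stratification such questions were studied by Goldstein, Rinott and Scarsini \cite{GRS}. Refining the strata improves the estimator of the supremum in the stochastic order, and it reduces the variance of the estimator of the integral. They showed that it may nevertheless increase the mean absolute error. Their comparisons in the convex order, which cover all convex losses, require censored observations or a monotone function.

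For Latin hypercubes the quadratic loss is well understood. Stein \cite{Stein} showed that the design asymptotically removes the additive part of $f$, and Owen \cite{Owen97} showed that its variance never exceeds that of $n-1$ independent points. Beyond the variance, the results we know of restrict either $f$ or $d$. If $f$ is monotone in each argument, the convex order follows from negative association \cite{JDP,Shao}. Drew and Homem-de-Mello \cite{DH} bound large deviations for monotone and for additive functions. Gnewuch and Hebbinghaus \cite{GH} obtain Hoeffding-type inequalities for differences of anchored boxes, at the price of a factor $e^d$. Owen \cite{Owen92} proved a central limit theorem for fixed $d$, and Loh \cite{Loh} proved a Berry--Esseen bound whose constant depends on $d$; see also \cite{Rer}. The case $d=2$ is the combinatorial central limit theorem, for which the optimal bound is due to Bolthausen \cite{Bol}; see also \cite{CF}.

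There are real obstacles to letting $d$ grow. When $d$ is much larger than $n$, two independent points almost certainly share an interval in some coordinate, whereas two points of a Latin hypercube never do. The two sampling laws are then nearly singular, even for pairs of points. Moreover, resampling one point of the design forces nearly all the others to move, so the couplings customary in Stein's method cease to be local.

We show that, for a real-valued integrand, the dimension is nevertheless harmless. First, the error of the Latin hypercube estimator is dominated in the convex order by $15$ times the error of simple random sampling, for every integrable $f$. Second, the Berry--Esseen theorem holds with a constant that depends on neither $d$, $n$ nor $f$. Third, for bounded standardized functions the factor $15$ can be replaced by $1+O(1/\log n)$. Examples show that a factor of at least $2$ is needed in the first result, that the order $1/\log n$ is exact in the third, and that the first result fails for vector-valued integrands.

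One ingredient is borrowed. It is the H\"older-type inequality for random permutations of Carlen, Lieb and Loss \cite{CLL}, in the forms given by Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM} and by Bristiel and Caputo \cite{BC}. Our comparison for the supremum is an immediate consequence of \cite{BC}. The main new steps are a passage from such inequalities to the convex order, and dimension-free estimates of the characteristic function. For $d=2$, characteristic functions were used by von Bahr \cite{vB} and Roos \cite{Roos}.

Section~\ref{se:not} describes the design and collects the tools. Section~\ref{se:sup} treats the supremum. Section~\ref{se:int} treats the integral: after the variance bound and a counterexample, it takes up integrable, square integrable and bounded functions in turn. Two preliminary lemmas are proved in the Appendix.

\section{Notation and preliminaries}\label{se:not}

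We write $X\le_{\st}Y$ if $\PP(X\le t)\ge\PP(Y\le t)$ for all $t$, and $X\le_{\cx}Y$ if $\E[\phi(X)]\le\E[\phi(Y)]$ for all convex $\phi$. For integrable $X$ and $0<\alpha<1$ let
\[
T_\alpha(X)=\sup\{\E[\rho X]: 0\le\rho\le1/\alpha,\ \E[\rho]=1\},
\]
and call the random variables $\rho$ in this supremum \textit{admissible}. The number $T_\alpha(X)$ is the average of the quantile function of $X$ over $(1-\alpha,1)$. It is monotone, sublinear and $L_1$-continuous in $X$, and non-increasing in $\alpha$. If $X$ and $Y$ have mean zero, then
\begin{equation}\label{eq:cx}
X\le_{\cx}Y\iff T_\alpha(X)\le T_\alpha(Y)\text{ and }T_\alpha(-X)\le T_\alpha(-Y)\text{ for all }\alpha\le1/2;
\end{equation}
see \cite{SS}, Theorem 3.A.5. Jensen's inequality for the measure $\rho\,d\PP$ gives
\begin{equation}\label{eq:chernoff}
T_\alpha(X)\le\lambda^{-1}\bigl(\log(1/\alpha)+\log\E[e^{\lambda X}]\bigr),\qquad\lambda>0,
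\end{equation}
and the choice $\rho=I_A/\PP(A)$ shows that
\begin{equation}\label{eq:event}
\E[X\mid A]>T_\alpha(X)\quad\text{implies}\quad\PP(A)<\alpha.
\end{equation}

Throughout, $n\ge2$, $d\ge1$ and $N=\{1,\dots,n\}$. The \textit{cells} of $[0,1)^d$ are the cubes $B_x=\prod_j[(x_j-1)/n,x_j/n)$, $x\in N^d$. Let $\pi_1,\dots,\pi_d$ be independent uniform permutations of $N$, and put $\xi_i=(\pi_1(i),\dots,\pi_d(i))$. A \textit{Latin hypercube sample} consists of points $V_1,\dots,V_n$ that, given the permutations, are independent with $V_i$ uniform on $B_{\xi_i}$. Each $V_i$ is uniform on $[0,1)^d$. The points $U,U_1,U_2,\dots$ are independent and uniform on $[0,1)^d$. We write $\overline f=\E[f(U)]$, and $\|f\|_p$ for the $L_p$ norm of $f(U)$. A bar always denotes a mean, never a complex conjugate. Functions on $N^d$ are identified with functions that are constant on cells.

Since $f$ is only assumed measurable, its law on each cell is arbitrary. Our results therefore cover products of general probability spaces, and observations made with independent errors. In particular, the stratified estimators of \cite{GRS} correspond to $d=1$.

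Set
\[
\nu_n=\frac{\log n!}{\log n},\qquad p_n=\frac n{\nu_n}.
\]
From $n!\ge(n/e)^n$ we get $\nu_n\ge n(1-1/\log n)$. The next lemma is the $d$-fold version of the inequalities in \cite{CLL,BCLM,BC}.

\begin{lemma}\label{le:holder}
\textup{(a)} Let $I_1,\dots,I_k$ be disjoint subsets of $N$, and let $G_l\ge0$ be a function of $(V_i)_{i\in I_l}$. Then $\E[\prod_lG_l]\le\prod_l(\E[G_l^2])^{1/2}$.

\textup{(b)} For non-negative measurable $g_1,\dots,g_n$ we have $\E[\prod_ig_i(V_i)]\le\prod_i\|g_i\|_{p_n}$.
\end{lemma}

For integrable $f$ let $f_j(y)$ be the average of $f-\overline f$ over the points whose $j$th coordinate lies in the same one of the $n$ intervals as $y_j$. Define the \textit{main effects} and the \textit{residual} of $f$ by
\[
Mf=f_1+\dots+f_d,\qquad r=f-\overline f-Mf.
\]
The variables $f_j(U)$ are independent and centered. On $L_2$ the map $M$ is an orthogonal projection, and $\overline r=0$, $Mr=0$, $\|r\|_2^2\le\Var[f(U)]$.

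A \textit{grid of side $m$} is a product $R=R_1\times\dots\times R_d$ of $m$-element subsets of $N$. For $x\in R$ let $R\ominus x=\prod_j(R_j\setminus\{x_j\})$. For $I\subset N$ let $R(I)=\prod_j\pi_j(I)$, which is a uniformly distributed grid of side $|I|$. If $N$ is partitioned into blocks $I$, then, given all the grids $R(I)$, the subsamples $(V_i)_{i\in I}$ are independent. Each is a Latin hypercube sample of size $|I|$ from the union of the cells indexed by $R(I)$.

Every $F:N^d\to\mathbb C$ has a Hoeffding decomposition $F=\sum_uF_u^R$ on $R$, indexed by $u\subset\{1,\dots,d\}$. Here $F_u^R$ depends only on the coordinates in $u$ and has mean zero in each of them, so $F^R_\varnothing$ is the average of $F$ over $R$. Let $\|\cdot\|_R$ be the $L_2$ norm for the uniform law on $R$.

\begin{lemma}\label{le:grid}
Let $R$ be a grid of side $m\ge2$.

\textup{(a)} The average of $F$ over $R\ominus x$ equals $\sum_u(-1/(m-1))^{|u|}F_u^R(x)$.

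\textup{(b)} If $R$ is uniformly distributed, then
\begin{align*}
\E|F_\varnothing^R-\overline F|^2&\le\frac1m\|MF\|_2^2+\frac1{m^2}\|F-\overline F\|_2^2,\\
\E\sum_{|u|=1}\|F_u^R\|_R^2&\le\|MF\|_2^2+\frac2m\|F-\overline F\|_2^2.
\end{align*}
\end{lemma}

When we apply this lemma to a function on $[0,1)^d$, we take $F$ to be its array of cell averages.

\section{The supremum}\label{se:sup}

Let
\[
W_{\mathrm S}=\max_{i\le n}f(V_i),\qquad W'_{\mathrm S,k}=\max_{i\le k}f(U_i).
\]
Neither estimator exceeds the essential supremum of $f$, so it is better to be stochastically larger. For $d=1$ it is known that $W'_{\mathrm S,n}\le_{\st}W_{\mathrm S}$; see \cite{GRS}, Theorem 3.1. In all higher dimensions, about $n/\log n$ points are lost in the worst case.

\begin{theorem}\label{th:sup}
Let $d\ge2$. Then $W'_{\mathrm S,k}\le_{\st}W_{\mathrm S}$ holds for every measurable $f$ if and only if $k\le\nu_n$.
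\end{theorem}

\begin{proof}
Lemma~\ref{le:holder}(b) with $g_i=I_{\{f\le t\}}$ gives $\PP(W_{\mathrm S}\le t)\le\PP(f(U)\le t)^{\nu_n}$, which proves sufficiency. For necessity, let $f=0$ on the cells with $x_1=x_2$ and $f=1$ elsewhere. Then $\PP(W_{\mathrm S}=0)=\PP(\pi_1=\pi_2)=n^{-\nu_n}$, while $\PP(W'_{\mathrm S,k}=0)=n^{-k}$.
\end{proof}

\section{The integral}\label{se:int}

Consider the two unbiased estimators of $\overline f$
\[
W=\frac1n\sum_{i=1}^nf(V_i),\qquad W'=\frac1n\sum_{i=1}^nf(U_i).
\]
The sample visits each interval of each coordinate exactly once. Hence $\sum_iMf(V_i)=0$ and
\begin{equation}\label{eq:res}
W-\overline f=\frac1n\sum_{i=1}^nr(V_i).
\end{equation}
Suppose that $f$ is square integrable. Given $\xi_1$, the vector $\xi_2$ is uniform on $N^d\ominus\xi_1$, and the Hoeffding components of $r$ on $N^d$ vanish for $|u|\le1$. So Lemma~\ref{le:grid}(a) gives
\begin{equation}\label{eq:var}
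|\E[r(V_1)r(V_2)]|\le\frac{\|r\|_2^2}{(n-1)^2},\qquad\text{whence}\qquad\Var[W]\le\frac{\|r\|_2^2}{n-1}.
\end{equation}
This is the variance bound of \cite{Owen97}. It might suggest that
\begin{equation}\label{eq:factor}
W-\overline f\le_{\cx}c\,(W'-\overline f)
\end{equation}
holds with $c$ close to $1$ when $n$ is large. Without further assumptions this is false.

\begin{example}\label{ex:two}
Fix $n$, and let $f$ be the indicator of $B_{(1,\dots,1)}\cup B_{(2,\dots,2)}$. The Latin hypercube meets both cells with probability $\alpha=(n(n-1))^{1-d}$, so $T_\alpha(nW)=2$. The variable $H=nW'$ is binomial with parameters $(n,2n^{-d})$. Since $H\le1+\binom H2$,
\[
T_\alpha(nW')\le1+\alpha^{-1}\E\binom H2=1+2(1-1/n)^d.
\]
As $d\to\infty$ the right-hand side tends to $1$ and $\overline f\to0$. Thus, whatever $n$ is, a constant for which \eqref{eq:factor} holds for all $d$ and $f$ is at least $2$. For $n=3$, the same computation with three diagonal cells and $\alpha=6^{1-d}$ shows that it is at least $3$.
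\end{example}

\subsection{Integrable functions}

\begin{theorem}\label{th:cx}
For all $n$ and $d$ and every integrable $f$,
\[
W-\overline f\le_{\cx}15\,(W'-\overline f).
\]
\end{theorem}

In particular, each $L_q$ norm of the error, $q\ge1$, is at most $15$ times its value under simple random sampling. By \eqref{eq:res} the theorem may also be applied to $r$. The comparison is then with simple random sampling in which the main effects are known and used as a control variate. We do not know the best constant, which lies between $3$ and $15$.

The theorem is a consequence of the following general principle.

\begin{proposition}\label{pr:cx}
Let $p\ge1$, and let $Y_1,\dots,Y_n$ be centered random variables such that
\begin{equation}\label{eq:holder}
\E\Bigl[\prod_ig_i(Y_i)\Bigr]\le\prod_i\bigl(\E[g_i(Y_i)^p]\bigr)^{1/p}
\end{equation}
for all non-negative measurable $g_i$. Let $Y'_1,\dots,Y'_n$ be independent, with $Y_i'$ distributed as $Y_i$. Then
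\[
\sum_iY_i\le_{\cx}5(p+1)\sum_iY'_i.
\]
\end{proposition}

The proof uses three classical devices: truncation at a quantile of the largest summand, as in \cite{HM}, the maximal inequality of Blackwell and Dubins \cite{BD}, and the renewal argument of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{proof}
By Jensen's inequality, adding independent noise to the $Y_i$ preserves \eqref{eq:holder}. Using centered noise that tends to zero in $L_1$, we may therefore assume that each $Y_i$ has a continuous distribution function. Let $S$ and $S'$ be the two sums. Fix $\alpha\le1/2$ and put $\ell=\log(1/\alpha)$ and $v=T_\alpha(S')>0$. The variables $-Y_i$ also satisfy the hypotheses, so by \eqref{eq:cx} it suffices to prove that $T_\alpha(S)\le5(p+1)v$.

We first bound the contribution of large values. Let $b\ge0$ be the smallest non-negative number for which the event $A=\{\max_iY'_i\le b\}$ has probability at least $1-\alpha$. Then either $b=0$ or $\PP(A)=1-\alpha$. Put
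\[
a_i=\PP(Y_i>b),\qquad h=\alpha^{-1}\sum_i\E[(Y_i-b)_+].
\]
The variable $\rho=\alpha^{-1}(1-(1-\alpha)I_A/\PP(A))$ is admissible. Since the $Y_i'$ are independent and centered,
\[
v\ge\E[\rho S']=-\frac{1-\alpha}\alpha\E[S'\mid A]
=\frac{1-\alpha}\alpha\sum_i\frac{\E[(Y_i-b)_+]+ba_i}{1-a_i}.
\]
Let $s=\alpha/(1-\alpha)\le1$. If $b>0$, then
\[
\sum_i\frac{a_i}{1-a_i}\ge-\log\PP(A)=\log(1+s)\ge s\log2.
\]
In both cases we conclude that
\begin{equation}\label{eq:large}
h/2+b\log2\le v.
\end{equation}

Next we bound an exponential moment of the truncated sum. For $0\le j<n$ let $A_j$ be the event that $Y'_{j+1}+\dots+Y'_k>v$ for some $k\in\{j+1,\dots,n\}$. If $\PP(A_j)>0$, stopping at the first such $k$ shows that $\E[S'\mid A_j]>v$. Thus $\PP(A_j)<\alpha$ by \eqref{eq:event}.

Cut $1,\dots,n$ into consecutive runs, ending each run as soon as the sum of the $Y_i'$ over it exceeds $v$. Let $G$ be the number of completed runs. As $A_j$ is independent of $Y_1',\dots,Y_j'$, we have $\PP(G\ge k)\le\alpha^k$. The sum of $Y_i'\wedge b$ is at most $v+b$ over a completed run, and at most $v$ over the remaining indices. With $\lambda=\ell/(2(v+b))$, comparison with a geometric variable gives
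\[
\E\exp\Bigl(\lambda\sum_i(Y'_i\wedge b)\Bigr)\le e^{\lambda v}\E[\alpha^{-G/2}]
\le e^{\lambda v}\sum_{k\ge0}(1-\alpha)\alpha^{k/2}=e^{\lambda v}(1+\sqrt\alpha).
\]
By \eqref{eq:holder}, $\E\exp((\lambda/p)\sum_i(Y_i\wedge b))$ is at most the $p$th root of this bound. Since $\log(1+\sqrt\alpha)\le0.8\,\ell$, inequality \eqref{eq:chernoff} yields
\[
T_\alpha\Bigl(\sum_i(Y_i\wedge b)\Bigr)\le\frac{p\ell+\lambda v+0.8\,\ell}\lambda=v+(2p+1.6)(v+b).
\]

Finally, $T_\alpha(\sum_i(Y_i-b)_+)\le h$. By \eqref{eq:large} and $1.5\log2>1$, we have $(2p+1.6)b+h\le1.5(2p+1.6)v$. Therefore
\[
T_\alpha(S)\le v+2.5(2p+1.6)v=5(p+1)v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cx}]
By Lemma~\ref{le:holder}(a), the variables $Y_i=f(V_i)-\overline f$ satisfy \eqref{eq:holder} with $p=2$.
\end{proof}

It is essential that $f$ be real-valued.

\begin{example}
Let $\mathbf f$ be the vector whose components are the indicators of all possible values of the set $\bigcup_iB_{\xi_i}$, and take the maximum norm of the error as the loss. The loss of the Latin hypercube is always at least $1-n^{1-d}$. Now fix $n$ and let $d\to\infty$. With probability tending to one, any two of $U_1,\dots,U_n$ lie in different cells but share an interval in some coordinate. None of the sets then contains two of these points, so the loss is at most $1/n$. Hence, for vector-valued integrands, \eqref{eq:factor} can hold in all dimensions only if $c\ge n$.
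\end{example}

\subsection{Square integrable functions}

Let $\Phi$ be the standard normal distribution function. In this subsection $C$ denotes absolute constants, whose value may change from line to line.

\begin{theorem}\label{th:be}
There is an absolute constant $C$ with the following property. For all $n$ and $d$ and every square integrable $f$ with $\sigma=\|r\|_2>0$,
\[
\sup_{x\in\mathbb R}\biggl|\PP\biggl(\frac{\sqrt n(W-\overline f)}\sigma\le x\biggr)-\Phi(x)\biggr|\le CL,
\]
where
\[
L=\E\biggl[\frac{r(U)^2}{\sigma^2}\min\biggl(1,\frac{|r(U)|}{\sigma\sqrt n}\biggr)\biggr]\le\frac{\|r\|_3^3}{\sigma^3\sqrt n}.
\]
\end{theorem}

Thus Lindeberg's condition on the residuals implies asymptotic normality, however fast $d$ grows with $n$. The case $d=1$ is the classical inequality for sums of independent variables, so the order of the bound is optimal. The case $d=2$ contains the theorem of \cite{Bol}.

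We need three lemmas. The first shows that the expectation of a product over the sample is almost what it would be under independence, provided the main effects are small.

\begin{lemma}\label{le:product}
If $F:N^d\to\mathbb C$ and $|F|\le1$, then
\[
\Bigl|\E\Bigl[\prod_{i=1}^nF(\xi_i)\Bigr]-\overline F^{\,n}\Bigr|
\le\frac32\,n\|MF\|_2^2+\frac92(1+\log n)\|F-\overline F\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $A_m$ be the average of $F$ over $R(\{1,\dots,m\})$, and set
\[
P_m=\E\Bigl[A_m^m\prod_{i>m}F(\xi_i)\Bigr].
\]
The quantity to be bounded is $|P_1-P_n|$.

Fix $m\ge2$, and write $k=m-1$ and $R=R(\{1,\dots,m\})$. Let $\E_m$ denote expectation given $\xi_{m+1},\dots,\xi_n$. Under this conditioning $R$ is fixed, $\xi_m$ is uniform on $R$, and $A_{m-1}$ is the average of $F$ over $R\ominus\xi_m$. By Lemma~\ref{le:grid}(a),
\[
\delta:=A_{m-1}-A_m=\sum_{u\ne\varnothing}(-1/k)^{|u|}F_u^R(\xi_m).
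\]
Taylor's formula in the unit disc gives $|A_{m-1}^k-A_m^k-kA_m^{k-1}\delta|\le k^2|\delta|^2/2$. Using $\E_m[F(\xi_m)]=A_m$ and the orthogonality of the components, we get
\begin{align*}
\bigl|\E_m[F(\xi_m)A_{m-1}^k]-A_m^m\bigr|
&\le k\,|\E_m[F(\xi_m)\delta]|+\frac{k^2}2\E_m|\delta|^2\\
&\le\frac32\sum_{u\ne\varnothing}k^{1-|u|}\|F_u^R\|_R^2\\
&\le\frac32\sum_{|u|=1}\|F_u^R\|_R^2+\frac3{2k}\|F-\overline F\|_R^2.
\end{align*}
Since $|F|\le1$, the expectation of the left-hand side bounds $|P_{m-1}-P_m|$. Also $\E\|F-\overline F\|_R^2=\|F-\overline F\|_2^2$. Lemma~\ref{le:grid}(b) therefore gives
\[
|P_{m-1}-P_m|\le\frac32\|MF\|_2^2+\frac9{2(m-1)}\|F-\overline F\|_2^2,
\]
and it remains to sum over $m=2,\dots,n$.
\end{proof}

\begin{lemma}\label{le:main}
If $n\ge3$, then $\|Mh\|_2\le n^{1/6}\|h\|_{3/2}$ for every complex-valued $h\in L_{3/2}$.
\end{lemma}

\begin{proof}
Write $g=Mh=\sum_jh_j$. Each $h_j$ is constant on $n$ sets of measure $1/n$, so $|h_j|^2\le n\|h_j\|_2^2$. By independence,
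\[
\|g\|_4^4\le n\sum_j\|h_j\|_2^4+3\sum_{j\ne k}\|h_j\|_2^2\|h_k\|_2^2\le n\|g\|_2^4.
\]
Hence $\|g\|_3^3\le\|g\|_2\|g\|_4^2\le\sqrt n\|g\|_2^3$. The claim follows from $\|g\|_2^2=\langle h,g\rangle\le\|h\|_{3/2}\|g\|_3$.
\end{proof}

Put $z=r/(\sigma\sqrt n)$ and $\omega(y)=y^2\min(1,|y|)$, so that $\|z\|_2^2=1/n$ and $\E[\omega(z(U))]=L/n$. By \eqref{eq:res}, the standardized error has characteristic function
\[
\varphi(t)=\E\exp\Bigl(\ii t\sum_iz(V_i)\Bigr).
\]

\begin{lemma}\label{le:decay}
If $n\ge3$ and $1\le|t|\le1/(512L)$, then $|\varphi(t)|\le e^{-t^2/36}$.
\end{lemma}

\begin{proof}
Let $Y=z(V_1)+z(V_2)$ and $R=R(\{1,2\})$. Let $D=Y-\widetilde Y$, where $\widetilde Y$ is a conditionally independent copy of $Y$ given $R$. Split $N$ into $k=\lfloor n/2\rfloor\ge n/3$ pairs and at most one singleton, and condition on their grids. Conditional independence and Lemma~\ref{le:holder}(a) give
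\begin{equation}\label{eq:pairs}
|\varphi(t)|\le\Bigl(\E\bigl|\E[e^{\ii tY}\mid R]\bigr|^2\Bigr)^{k/2}=(\E[\cos tD])^{k/2}.
\end{equation}
By \eqref{eq:var}, $\E[Y^2]\ge3/(2n)$. The variable $\E[Y\mid R]$ is twice the average of $z$ over the cells of $R$. As $Mz=0$, Lemma~\ref{le:grid}(b) with $m=2$ bounds its second moment by $1/n$. Hence
\[
\E[D^2]=2\,\E\bigl[\Var[Y\mid R]\bigr]\ge1/n.
\]
Moreover, $D$ is a signed sum of four variables distributed as $z(U)$. Since $\omega(sy)\le|s|^3\omega(y)$ for $|s|\ge1$, it follows that $\E[\omega(tD)]\le256|t|^3L/n$. The inequality $1-\cos y\ge(y^2-\omega(y))/3$ now gives
\[
1-\E[\cos tD]\ge\frac{t^2}{3n}(1-256|t|L)\ge\frac{t^2}{6n}.
\]
Substituting in \eqref{eq:pairs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:be}]
The set $\{|r|\ge\sigma/2\}$ carries at least three quarters of $\|r\|_2^2$, so
\begin{equation}\label{eq:Ln}
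L\ge\frac3{8\sqrt n}.
\end{equation}
We may assume that $L$ is below a small absolute constant, as otherwise the bound is trivial. Then $n\ge3$, and $t_0=L^{-1/12}$ and $t_1=1/(512L)$ satisfy $1\le t_0\le t_1$.

Let $F$ be the array of cell averages of $e^{\ii tz}$. Then $\varphi(t)=\E[\prod_iF(\xi_i)]$, the mean of $F$ is $\psi(t)=\E[e^{\ii tz(U)}]$, and $\|F-\overline F\|_2^2\le t^2/n$. Because $Mz=0$, we have $MF=Mh$, where
\[
h=e^{\ii tz}-1-\ii tz.
\]
Use $|h|\le t^2z^2$ where $|z|\le1$, and $|h|\le2|tz|$ elsewhere. This gives $|h|^{3/2}\le3\max(|t|^{3/2},|t|^3)\,\omega(z)$. By Lemma~\ref{le:main},
\[
n\|MF\|_2^2\le\bigl(n\,\E|h(U)|^{3/2}\bigr)^{4/3}\le C(t^2+t^4)L^{4/3}.
\]
Also $(1+\log n)/n\le CL^{4/3}$ by \eqref{eq:Ln}. Lemma~\ref{le:product} thus yields
\begin{equation}\label{eq:iid}
|\varphi(t)-\psi(t)^n|\le C(t^2+t^4)L^{4/3}.
\end{equation}

The function $\psi^n$ is handled in the usual way. We have $|\psi(t)-1|\le t^2/(2n)$ and $|n(\psi(t)-1)+t^2/2|\le(t^2+|t|^3)L$. For $|t|\le t_0$, inequality \eqref{eq:Ln} gives $t^2/n\le8L$. Hence $|n\log\psi(t)+t^2/2|\le C(t^2+|t|^3)L\le C$, and so
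\begin{equation}\label{eq:gauss}
|\psi(t)^n-e^{-t^2/2}|\le CL(t^2+|t|^3)e^{-t^2/2},\qquad|t|\le t_0.
\end{equation}

By Esseen's smoothing inequality (\cite{Feller}, Section XVI.3), the supremum in the theorem is at most
\[
C\int_{-t_1}^{t_1}\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac C{t_1}.
\]
By \eqref{eq:iid} and \eqref{eq:gauss}, the range $|t|\le t_0$ contributes at most $C(t_0^4L^{4/3}+L)\le CL$. By Lemma~\ref{le:decay}, the range $t_0\le|t|\le t_1$ contributes at most $Ce^{-t_0^2/36}\le CL$. Finally, $1/t_1=512L$.
\end{proof}

\subsection{Bounded functions}

In Example~\ref{ex:two} the integrand takes values that are enormous compared with its standard deviation. When this is excluded, the factor tends to one, although much more slowly than the factor $\sqrt{n/(n-1)}$ that suffices for the quadratic loss.

\begin{theorem}\label{th:bounded}
For every $K\ge1$ there is a constant $C_K$ such that, for all $n$ and $d$ and every $f$ with $|f-\overline f|\le K\sqrt{\Var[f(U)]}$,
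\[
W-\overline f\le_{\cx}\Bigl(1+\frac{C_K}{\log n}\Bigr)(W'-\overline f).
\]
For $K\ge2$, $d\ge2$ and all large $n$, no factor smaller than $1+1/(4\log n)$ has this property.
\end{theorem}

Until the last paragraph of the proof we assume, without loss of generality, that $\overline f=0$, $\|f\|_2=1$ and $|f|\le K$. Constants $C$ may now depend on $K$, and $Z$ denotes a standard normal variable. The next lemma extends the normal approximation into the tails.

\begin{lemma}\label{le:moderate}
For $0<\alpha\le1/2$, both
\[
\bigl|T_\alpha(\sqrt n\,W)-\|r\|_2T_\alpha(Z)\bigr|\qquad\text{and}\qquad\bigl|T_\alpha(\sqrt n\,W')-T_\alpha(Z)\bigr|
\]
are at most $Cn^{-1/50}\log(1/\alpha)$.
\end{lemma}

\begin{proof}
Consider first a Latin hypercube sample of any size $m\ge2$ and any integrand bounded by $K$, with residual $\tilde r$. The main effects are a sum of independent centered terms, bounded by $2K$ and with total variance at most $K^2$. By Bennett's inequality, for each fixed $\lambda$,
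\begin{equation}\label{eq:expmom}
\E[e^{\lambda|\tilde r(U)|}]\le C(\lambda,K).
\end{equation}
Let $s=\|\tilde r\|_2$. We claim that
\begin{equation}\label{eq:wass}
d_1\Bigl(m^{-1/2}\sum_{i=1}^m\tilde r(V_i),\ sZ\Bigr)\le Cm^{-1/12},
\end{equation}
where $d_1$ is the Wasserstein distance, that is, the $L_1$ distance between distribution functions. If $s\le m^{-1/12}$, this follows from \eqref{eq:var}. Otherwise Theorem~\ref{th:be}, \eqref{eq:expmom} and Chebyshev's inequality bound the difference of the distribution functions at $x$ by $C\min(m^{-1/4},x^{-2})$, whose integral is at most $Cm^{-1/8}$.

Now partition $N$ into $J=\lfloor n^{1/25}\rfloor$ blocks whose sizes differ by at most one. Consider a block $I$ of size $m$, and put $S_I=\sum_{i\in I}r(V_i)$. On the union of the cells of $R(I)$, let $A$ and $b$ be the averages of $r$ and $r^2$, and let $a$ be the squared norm of the main effects of $r$. On this set $f$ and $r$ have the same residual, and its squared norm is $s^2=b-A^2-a$. By \eqref{eq:wass}, the conditional law of $(S_I-mA)/\sqrt m$ given $R(I)$ is within $Cm^{-1/12}$ of the centered normal law with variance $s^2$.

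We have $\E[b]=\|r\|_2^2$, and Lemma~\ref{le:grid}(b) with \eqref{eq:expmom} gives
\[
\E[A^2]\le m^{-2},\qquad\E[a]\le2/m,\qquad\Var[b]\le C/m.
\]
Hence $\E|\sqrt mA|\le m^{-1/2}$ and $\E\bigl|s-\|r\|_2\bigr|\le Cm^{-1/4}$. Apply the quantile coupling conditionally on the grids, independently in each block. This produces variables $Z_I$ that are independent and standard normal given the grids, hence also unconditionally, and for which
\[
X_I=\bigl|S_I/\sqrt m-\|r\|_2Z_I\bigr|\qquad\text{satisfies}\qquad\E[X_I]\le Cm^{-1/12}.
\]
Since $r$ is centered, Lemma~\ref{le:holder}(a) and \eqref{eq:expmom} give
\[
\E[e^{\pm6S_I/\sqrt m}]\le\bigl(\E[e^{\pm12r(U)/\sqrt m}]\bigr)^{m/2}\le(1+C/m)^{m/2}\le C.
\]
So $\E[e^{3X_I}]\le C$, and by the Cauchy--Schwarz inequality
\[
\E[e^{X_I}]\le1+\E[X_Ie^{X_I}]\le1+\bigl(\E[X_I]\,\E[e^{3X_I}]\bigr)^{1/2}\le1+Cm^{-1/24}\le1+C/J.
\]
Given the grids the $X_I$ are independent, and the law of $X_I$ depends only on $R(I)$. Lemma~\ref{le:holder}(a), applied to the variables $\E[e^{X_I/2}\mid R(I)]$, therefore gives
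\[
\E\exp\Bigl(\frac12\sum_IX_I\Bigr)\le(1+C/J)^{J/2}\le C.
\]
The variable $Z=\sum_I\sqrt{|I|/n}\,Z_I$ is standard normal, and $|\sqrt n\,W-\|r\|_2Z|\le\sqrt{2/J}\sum_IX_I$. The first bound now follows from the sublinearity of $T_\alpha$ and \eqref{eq:chernoff}.

For the second bound, apply the first to $y\mapsto f(ny\bmod1)$. This function is its own residual, and its values at $V_1,\dots,V_n$ are independent copies of $f(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
By Theorem~\ref{th:cx} we may assume that $n$ is large in terms of $K$. Put $S=nW$, $S'=nW'$ and $\delta=1/\log n$. Fix $\alpha\le1/2$, and let $\ell=\log(1/\alpha)$ and $v=T_\alpha(S')$. Since $-f$ also satisfies the hypotheses, by \eqref{eq:cx} it suffices to show that $T_\alpha(S)\le(1+C\delta)v$.

If $\ell\le(\log n)^3$, this follows from Lemma~\ref{le:moderate}, because $\|r\|_2\le1$ and $T_\alpha(Z)\ge T_{1/2}(Z)>0$.

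Suppose that $\ell>(\log n)^3$. Recall that $T_\beta(Z)\sim\sqrt{2\log(1/\beta)}$ as $\beta\to0$. Lemma~\ref{le:moderate} at level $\beta=\exp(-(\log n)^3)$, together with monotonicity in the level, shows that
\begin{equation}\label{eq:vlarge}
v\ge\delta^{-3/2}\sqrt n.
\end{equation}
Let $\rho$ be admissible, and let $q$ be the average of the densities of $V_1,\dots,V_n$ under the measure $\rho\,d\PP$. Then $0\le q\le1/\alpha$ and $\E[\rho S]=n\int qf$. By Jensen's inequality and Lemma~\ref{le:holder}(b),
\[
n\int q\log q=\E\Bigl[\rho\sum_i\log q(V_i)\Bigr]\le p_n\log\E\Bigl[\rho\prod_iq(V_i)^{1/p_n}\Bigr]\le p_n\ell.
\]
Set $\theta=(1-2\delta)/p_n$, and let $Q$ be the law under which $U_1,\dots,U_n$ are independent with density $1-\theta+\theta q$. By convexity, the relative entropy of $Q$ with respect to the uniform law is at most $(1-2\delta)\ell$. The event $A=\{S'>v\}$ has $\PP(A)<\alpha$ by \eqref{eq:event}. The variational inequality for relative entropy then gives
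\[
\ell\,Q(A)\le(1-2\delta)\ell+\log\E[e^{\ell I_A}]\le(1-2\delta)\ell+\log2\le(1-\delta)\ell.
\]
Thus $Q(S'\le v)\ge\delta$. Under $Q$ the sum $S'$ has mean $\theta\,\E[\rho S]$ and variance at most $nK^2$. By Chebyshev's inequality and \eqref{eq:vlarge},
\[
\theta\,\E[\rho S]\le v+K\sqrt{n/\delta}\le(1+K\delta)v.
\]
Since $\theta\ge(1-\delta)(1-2\delta)$, the upper bound follows.

For the last assertion, let $f=2$ on the cells with $x_1=x_2$. On every other cell let $f=1$ on one half and $f=-1$ on the other half. Then $\overline f=2/n$, $\Var[f(U)]\ge1$ and $|f-\overline f|\le2$. With $\alpha=\PP(\pi_1=\pi_2)=1/n!$ we have $T_\alpha(W)=2$. On the other hand, $W'\le1+H/n$, where $H$ is binomial with parameters $(n,1/n)$. By \eqref{eq:chernoff} with $\lambda=\log(2n)$ and Stirling's formula,
\[
\frac{T_\alpha(H)}n\le\frac{\log n!+n\log3}{n\log(2n)}=1-\frac{1-\log(3/2)+o(1)}{\log n}.
\]
So $T_\alpha(W')\le2-1/(2\log n)$ for large $n$, and \eqref{eq:factor} forces $c\ge1+1/(4\log n)$.
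\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{le:holder}]
Given the permutations, the points are independent. Replacing each factor by its conditional expectation therefore preserves the left-hand sides, and it does not increase the right-hand sides. So we may assume that the factors depend only on the corresponding $\xi_i$ and, by truncation, that they are finite.

For (a) we use a discrete version of the interpolation argument in \cite{CLL,BCLM}. Regard $G_l$ as a function of $\pi=(\pi_1,\dots,\pi_d)$. Let $\tau$ be the map that exchanges two given values in one given permutation, and set
\[
\widetilde G_l=\bigl((G_l^2+G_l^2\circ\tau)/2\bigr)^{1/2}.
\]
This function again depends only on $(\xi_i)_{i\in I_l}$. For each $\pi$ the map $\tau$ moves only two of the $\xi_i$, so $G_l(\tau\pi)=G_l(\pi)$ for all but at most two $l$. The Cauchy--Schwarz inequality gives
\[
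\frac12\Bigl(\prod_lG_l(\pi)+\prod_lG_l(\tau\pi)\Bigr)\le\prod_l\widetilde G_l(\pi),
\]
and hence $\E[\prod_lG_l]\le\E[\prod_l\widetilde G_l]$. Repeat this step, running cyclically through all choices of $\tau$. Each step applies an orthogonal projection to $G_l^2$ in a finite-dimensional space, and only the constants are fixed by all these projections. The iterates of $G_l^2$ therefore converge to $\E[G_l^2]$, which proves (a).

For (b), Bristiel and Caputo \cite{BC} proved that, for $p\ge1$, the permanent of a non-negative $n\times n$ matrix $(a_{ik})$ is at most
\[
\max(1,n!/n^{n/p})\prod_i\Bigl(\sum_ka_{ik}^p\Bigr)^{1/p}.
\]
For $p=p_n$ we have $n^{n/p}=n!$, and the inequality becomes
\[
\E\Bigl[\prod_ia_{i,\pi_1(i)}\Bigr]\le\prod_i\Bigl(\frac1n\sum_ka_{ik}^{p_n}\Bigr)^{1/p_n}.
\]
Applying it successively to $\pi_1,\dots,\pi_d$, each time conditionally on the remaining permutations, proves (b).
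\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:grid}]
In one coordinate, averaging over $R_j\setminus\{x_j\}$ fixes the constants and multiplies functions of mean zero by $-1/(m-1)$. Taking the tensor product over $j$ gives (a).

For (b), let $\kappa=(n-m)/(m(n-1))\le1/m$, and let $g$ be a function on $N$. By the variance formula for sampling without replacement, the mean of $g$ over $R_j$ has expected squared modulus $|\overline g|^2+\kappa\|g-\overline g\|_2^2$. Consequently the variance of $g$ over $R_j$ has expectation $(1-\kappa)\|g-\overline g\|_2^2$.

The Hermitian form $F\mapsto\|F_u^R\|_R^2$ is the tensor product of the variance forms for $j\in u$ and the squared-mean forms for $j\notin u$. Write $F_w$ for the Hoeffding components on $N^d$. Since the $R_j$ are independent,
\[
\E\|F_u^R\|_R^2=(1-\kappa)^{|u|}\sum_{w\supset u}\kappa^{|w|-|u|}\|F_w\|_2^2.
\]
Note that $\|MF\|_2^2=\sum_{|w|=1}\|F_w\|_2^2$. Taking $u=\varnothing$ and replacing $F$ by $F-\overline F$ gives the first inequality. Summing over $|u|=1$ gives at most $\sum_{w\ne\varnothing}|w|\kappa^{|w|-1}\|F_w\|_2^2$. The second inequality follows, because $k\kappa^{k-1}\le2\kappa$ for $k\ge2$ and $\kappa\le1/2$.
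\end{proof}

\end{document}
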